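# The critical efficiency of homodyne detection in Bell tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homodyne detectors of efficiency $\eta\le 1/2$ cannot violate a Bell inequality, whatever the state of the light. We prove that this is the only obstruction. For every $\eta>1/2$, any finite family of measurements on a finite dimensional system can be simulated with arbitrary accuracy by encoding the system into finitely many modes and reading each mode with a lossy homodyne detector at phase $0$ or $\pi/2$. The encoding does not depend on the measurement to be simulated, and all processing after the loss is classical. At $\eta=1/2$ the set of attainable correlations therefore jumps from the local polytope to the whole quantum set, and the supremum of the CHSH expression jumps from $2$ to $2\sqrt2$. The proof rests on a one-sided form of Hardy's uncertainty principle. A central limit argument extends the result to other pairs of noisy measurements, including all incompatible pairs of unbiased qubit measurements.

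## 1. Introduction

Bell (1986) observed that the state used by Einstein, Podolsky and Rosen shows no nonlocality as long as only positions and momenta are measured. Its Wigner function is a probability density, and this density is itself a local hidden variable model. In optics the role of position and momentum is played by the quadratures of a mode of light, which are measured by homodyne detection. Homodyne detectors are fast, efficient and work at room temperature, so there has been a long search for states with a non-positive Wigner function which violate a Bell inequality using these detectors alone.

For ideal detectors the search succeeded. Violations were found by Gilchrist et al. (1998), and García-Patrón et al. (2004) and Nha and Carmichael (2004) proposed feasible schemes. Wenger et al. (2003) showed that the quantum bound $2\sqrt2$ of the CHSH expression can be approached.

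A real apparatus registers only a fraction $\eta$ of the light. This smooths the Wigner function, and at $\eta=1/2$ the smoothed function is non-negative for every state. Bell's argument then applies again; in modern terms, the quadratures have become jointly measurable (Heinosaari et al., 2015; Rahimi-Keshari et al., 2021). The question is how close to this limit a violation can survive, and how large it can be.

The thresholds known to us are well above $1/2$. With one mode for each of two parties, Oudot et al. (2024) reach $\eta\approx0.77$ by numerical optimization. With an unbounded number of modes, each held by a different party, He et al. (2009) reach $\eta\approx0.69$, improving on Cavalcanti et al. (2007). Other states and inequalities have recently been studied by Yang et al. (2026) and Lopetegui-González et al. (2026). Error correction suggests that one can do better. The lattice codes of Gottesman et al. (2001) and Harrington and Preskill (2001) withstand Gaussian displacements of variance up to $1/e$, which corresponds to $\eta>e/(e+2)\approx0.576$.

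Our main result is that the critical efficiency is exactly $1/2$ when the number of modes is not restricted, and that nothing at all is lost above it. For every $\eta>1/2$, lossy homodyne detection approximates every finite dimensional quantum correlation, with any number of parties, settings and outcomes. All parties use the lossy detectors, and they need neither interferometers nor feed-forward. For the CHSH inequality each party simply measures all its modes in position or all its modes in momentum.

It may help to say why this does not follow from results on quantum capacity. The pure loss channel has positive capacity for $\eta>1/2$ (Holevo and Werner, 2001). Very recently it was shown that a one-mode Gaussian channel has positive capacity whenever it is not antidegradable; see Ahmed et al. (2026) and the references there, following Mele et al. (2026). These theorems allow the receiver an arbitrary quantum decoder. Our receiver chooses a quadrature for each mode and afterwards holds only a list of numbers.

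From Ahmed et al. (2026) we borrow the shape of the basic code: two mirror image wave functions on opposite half-lines, told apart by a position measurement. The new point is that their relative phase can be read from noisy momentum data. We prove this by a duality argument in place of their explicit wave function. A second ingredient converts ideal Pauli measurements, chosen non-adaptively, into arbitrary measurements.

The results are existence theorems. The states are far from those that can be prepared today, and we give no upper bound on their energy or on the number of modes.

Section 2 states the problem and recalls the local model below the threshold. Section 3 contains the proof of the main theorem and its consequences for Bell tests. Section 4 treats other noisy measurements, and Section 5 lists some open problems.

## 2. Physical background

The first subsection contains all the definitions needed for the proofs. The second connects them to optics and disposes of the case $\eta\le1/2$. Logarithms are natural, and inner products are linear in the second argument.

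### 2.1. Summary of the mathematical problem

A *measurement* is a positive operator valued measure, and its values are called *effects*. Let $\mathbf Q$ and $\mathbf P$ be position and momentum on $L^2(\mathbb R)$, with $[\mathbf Q,\mathbf P]=i$. Write $\hat\psi$ for the unitary Fourier transform and $\gamma_v$ for the centred Gaussian density of variance $v$. The noisy position and momentum measurements $\mathsf Q_v$ and $\mathsf P_v$ have, in the vector state $\psi$, the outcome densities
$$|\psi|^2*\gamma_v\qquad\text{and}\qquad|\hat\psi|^2*\gamma_v .$$
They describe homodyne detection of efficiency $\eta\in(0,1]$ when
$$v=\frac{1-\eta}{2\eta}. \tag{1}$$
Thus $\eta>1/2$ means $v<1/2$.

**Definition 1.** Let $\mathsf M,\mathsf N$ be two measurements with real outcomes on a Hilbert space $\mathcal H$. A family $\mathsf E^1,\dots,\mathsf E^k$ of measurements on $\mathbb C^d$, each with finitely many outcomes, is *realized* by the pair $(\mathsf M,\mathsf N)$ if there exist

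* an integer $m$ and an isometry $V:\mathbb C^d\to\mathcal H^{\otimes m}$,
* for each $j$, a *pattern* in $\{\mathsf M,\mathsf N\}^m$ and a possibly randomized decision rule,

with the following property. For every state $\rho$, measuring the factors of $V\rho V^*$ according to the $j$th pattern and applying the $j$th rule gives the outcome $a$ with probability $\mathrm{Tr}(\rho\,\mathsf E^j_a)$.

The pair is *universal* if, for all $d$ and $k$, every such family is a limit of realized families, in the sense of convergence of all effects.

The essential requirement is that $V$ does not depend on $j$. In a Bell test $V$ is applied by the source, before the settings are chosen.

Now fix a Bell scenario with finitely many parties, settings and outcomes. Let $\mathcal L$ be the polytope of correlations which have a local hidden variable model. Let $\mathcal C$ be the closure of the set of correlations produced by local measurements on finite dimensional quantum systems.

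Let $\mathcal C_{\rm hom}(\eta)$ be the closure of the set of correlations obtained as follows. Each party receives finitely many modes of an arbitrary joint state. It measures each mode by homodyne detection of efficiency $\eta$, with phases depending on its setting, and computes its outcome from the results.

By truncation to finite dimensional subspaces, $\mathcal C_{\rm hom}(\eta)\subset\mathcal C$. Also $\mathcal L\subset\mathcal C_{\rm hom}(\eta)$, because the source can announce a hidden variable with arbitrarily small error by sending widely separated coherent states. The problem is to locate $\mathcal C_{\rm hom}(\eta)$ between these two sets.

### 2.2. Homodyne detection with losses

An ideal homodyne detector at phase $\phi$ measures the quadrature $\cos\phi\,\mathbf Q+\sin\phi\,\mathbf P$. If $T$ denotes the ideal result, a detector of efficiency $\eta$ returns $\sqrt\eta\,T+\sqrt{(1-\eta)/2}\,\xi$, where $\xi$ is an independent standard Gaussian variable (Leonhardt, 1997). Dividing by $\sqrt\eta$ gives $T+\sqrt v\,\xi$ with $v$ as in (1). The phases $0$ and $\pi/2$ give $\mathsf Q_v$ and $\mathsf P_v$.

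Heterodyne detection is a single measurement with result $(q,p)\in\mathbb R^2$. In the state $\rho$ it satisfies
$$\mathbb E\,e^{i(aq+bp)}=e^{-(a^2+b^2)/4}\,\mathrm{Tr}\big(\rho\, e^{i(a\mathbf Q+b\mathbf P)}\big).$$
If $v\ge1/2$, the variable $q\cos\phi+p\sin\phi+\sqrt{v-1/2}\,\xi$ therefore reproduces the lossy homodyne measurement, for every $\phi$.

The heterodyne results of all modes then form a hidden variable, so that
$$\mathcal C_{\rm hom}(\eta)=\mathcal L\qquad\text{for }\eta\le1/2. \tag{2}$$
With two parties it is enough that one of them has $\eta\le1/2$. Her heterodyne results serve as the hidden variable, and the other party answers according to his conditional state.

Note also that a jointly measurable pair is never universal. Every family that it realizes is jointly measurable, and this property passes to limits.

## 3. Simulation of measurements

Throughout Subsections 3.1 and 3.2 we fix $0<v<s<1/2$. We first construct a qubit inside one mode about which $\mathsf Q_v$ and $\mathsf P_v$ together reveal slightly more than one bit. We then amplify this excess to nearly perfect Pauli measurements, and finally pass from Pauli measurements to arbitrary ones.

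### 3.1. Wave functions on a half-line

We are looking for a wave function on $(0,\infty)$ which is almost invisible to a Gaussian window around $x=0$, but has a prescribed shape when seen through a Gaussian window around $p=0$. The statement dual to its existence is a one-sided form of the theorem of Hardy (1933). Such forms are known (compare Nazarov, 1993), and we include a proof of the one we need. This is the only place where $s<1/2$ is used.

**Lemma 1.** *Let $g\in L^2(\mathbb R)$ and define $h$ by $\hat h(p)=e^{-p^2/4s}g(p)$. If $e^{x^2/4s}h(x)$ is square integrable on $(0,\infty)$, then $g=0$.*

*Proof.* The inversion formula extends $h$ to an entire function. By the Cauchy–Schwarz inequality,
$$|h(x+iy)|\le\frac{\|g\|}{\sqrt{2\pi}}\Big(\int e^{-2py-p^2/2s}\,dp\Big)^{1/2}\le Ce^{sy^2}.$$
Put $a=1/(4s)$, so that $a>s$. The function $h_1(z)=\int_0^1h(z+t)\,dt$ satisfies the same bound as $h$. After enlarging $C$, the hypothesis also gives $|h_1(x)|\le Ce^{-ax^2}$ for $x\ge0$.

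On the closed upper half-plane define $G(w)=e^{aw}h_1(\sqrt w)$, taking the root in the first quadrant. This function is continuous, and holomorphic in the interior. It satisfies
$$|G(w)|\le Ce^{a|w|},\qquad |G(t)|\le C,\qquad |G(-t)|\le Ce^{-(a-s)t}\qquad(t\ge0).$$
Hence $e^{iaw}G(w)$ is of exponential type, and is bounded on the real axis and on the positive imaginary axis. By the Phragmén–Lindelöf theorem, applied in each of the two quadrants, it is bounded in the half-plane.

A bounded holomorphic function $F\not\equiv0$ in the upper half-plane satisfies $\int(1+t^2)^{-1}\log|F(t)|\,dt>-\infty$ (Garnett, 1981, Chapter II). The decay on the negative axis makes this integral equal to $-\infty$ for $F=e^{iaw}G$. Thus $G=0$ and $h_1=0$. Differentiating gives $h(z+1)=h(z)$. Since $h\in L^2(\mathbb R)$, we conclude that $h=0$, and so $g=0$. $\square$

**Lemma 2.** *The pairs $(e^{-x^2/4s}\psi,\ e^{-p^2/4s}\hat\psi)$, with $\psi\in C_c^\infty(0,\infty)$, are dense in $L^2(0,\infty)\oplus L^2(\mathbb R)$.*

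*Proof.* Suppose that $(f,g)$ is orthogonal to all these pairs, and define $h$ as in Lemma 1. By Plancherel's theorem, $\langle e^{-x^2/4s}f+h,\psi\rangle=0$ for all $\psi\in C_c^\infty(0,\infty)$. Hence $h=-e^{-x^2/4s}f$ on $(0,\infty)$. Lemma 1 gives $g=0$, and then $f=0$. $\square$

### 3.2. A qubit in one mode

Let $\mathsf M,\mathsf N$ be two measurements on $\mathcal H$, let $u_0,u_1\in\mathcal H$ be orthonormal, and put $u_\pm=(u_0\pm u_1)/\sqrt2$. We consider two experiments. In the first, $Z$ is uniform on $\{0,1\}$ and $Y$ is the result of $\mathsf M$ in the state $u_Z$. In the second, $X$ is uniform on $\{+,-\}$ and $Y'$ is the result of $\mathsf N$ in the state $u_X$. Our aim is the following inequality for the conditional Shannon entropies:
$$H(Z|Y)+H(X|Y')<\log2. \tag{3}$$

Take $(\mathsf M,\mathsf N)=(\mathsf Q_v,\mathsf P_v)$. Fix an even function $g\in L^2(\mathbb R)$ of norm one, and a number $0<\delta\le1/4$. Lemma 2 provides $\psi\in C_c^\infty(0,\infty)$ with
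$$\|e^{-x^2/4s}\psi\|\le\delta,\qquad\|e^{-p^2/4s}\hat\psi-g\|\le\delta. \tag{4}$$
Put $K=\|\psi\|^2>0$ and
$$u_0(x)=K^{-1/2}\psi(x),\qquad u_1(x)=K^{-1/2}\psi(-x).$$
These vectors are orthonormal because their supports are disjoint. We have no control over $K$, but it will enter both of our estimates through the same factor.

Set $\kappa=1/(2(s-v))$ and $c=(1-v/s)^{1/2}$. A Gaussian integral gives
$$\int e^{-\kappa y^2}\gamma_v(y-x)\,dy=c\,e^{-x^2/2s}. \tag{5}$$

We begin with position. For any conditional distribution $q$ one has $H(Z|Y)\le\mathbb E[-\log q(Z|Y)]$. Choose
$$q(1|y)=\tfrac12e^{-\kappa y^2}\quad(y\ge0),\qquad q(0|y)=\tfrac12e^{-\kappa y^2}\quad(y\le0).$$
Since $-\log(1-t/2)\le t$ on $[0,1]$, the loss $\ell(y)=-\log q(0|y)$ satisfies
$$\ell(y)\le e^{-\kappa y^2}+(\log2+\kappa y^2)\,1_{\{y<0\}}.$$
For $y\le0\le x$ we have $\gamma_v(y-x)\le\gamma_v(y)e^{-x^2/2v}$. Together with (5) and $v<s$, this shows that for $x\ge0$
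$$\int\ell(y)\gamma_v(y-x)\,dy\le C_0e^{-x^2/2s},\qquad C_0=c+\tfrac12(\log2+\kappa v).$$
Integrate against $|u_0(x)|^2$ and use the first inequality of (4). The case $Z=1$ gives the same value by reflection. Therefore
$$H(Z|Y)\le C_0\delta^2/K. \tag{6}$$

We turn to momentum. Given $Y'$, let $A=1$ with probability $e^{-\kappa Y'^2}$, and $A=0$ otherwise. By (5), the probability that $A=1$ given $X=\pm$ is
$$a_\pm=\frac c{2K}\,\big\|e^{-p^2/4s}\big(\hat\psi(p)\pm\hat\psi(-p)\big)\big\|^2.$$
Since $g$ is even, the second inequality of (4) shows that the norm is at least $2-2\delta$ for the plus sign and at most $2\delta$ for the minus sign. Hence
$$\sqrt{a_+}-\sqrt{a_-}\ge\sqrt{c/(2K)}.$$
The mutual information $I(X;A)$ is the average of the relative entropies of the Bernoulli laws with parameters $a_\pm$, taken with respect to the one with parameter $\bar a=(a_++a_-)/2$. By data processing and the standard inequality $D(\mu\|\nu)\ge\sum_i(\sqrt{\mu_i}-\sqrt{\nu_i})^2$,
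$$I(X;Y')\ge I(X;A)\ge\frac12\sum_\pm\big(\sqrt{a_\pm}-\sqrt{\bar a}\big)^2\ge\frac14\big(\sqrt{a_+}-\sqrt{a_-}\big)^2\ge\frac c{8K}. \tag{7}$$

**Proposition 1.** *For $0\le v<1/2$ there are orthonormal $u_0,u_1\in C_c^\infty(\mathbb R)$ for which the pair $(\mathsf Q_v,\mathsf P_v)$ satisfies (3).*

*Proof.* For $v>0$, the bounds (6) and (7) give
$$H(Z|Y)+H(X|Y')\le\log2-\frac{c/8-C_0\delta^2}K.$$
The constants $c$ and $C_0$ depend only on $v$ and $s$, so it suffices to take $\delta^2<c/(8C_0)$. The case $v=0$ follows because removing noise cannot increase either entropy. $\square$

### 3.3. Amplification

We denote by $\mathsf Z$ and $\mathsf X$ the ideal qubit measurements in the bases $\{|0\rangle,|1\rangle\}$ and $\{|+\rangle,|-\rangle\}$. The next step is the familiar argument with random codes of the type introduced by Calderbank and Shor (1996) and Steane (1996); see also Shor and Preskill (2000) and Renes and Boileau (2008). We give the details because our measurements need not be diagonal in the bases $\{u_0,u_1\}$ and $\{u_+,u_-\}$.

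**Lemma 3.** *If $(\mathsf M,\mathsf N)$ satisfies (3) for some orthonormal $u_0,u_1$, then $(\mathsf Z,\mathsf X)$ is a limit of families realized by $(\mathsf M,\mathsf N)$, with the patterns $(\mathsf M,\dots,\mathsf M)$ and $(\mathsf N,\dots,\mathsf N)$.*

*Proof.* Choose $R_1>H(Z|Y)/\log2$ and $R_2>H(X|Y')/\log2$ with $R_1+R_2<1$. Write $n=1+n_1+n_2$, where $n_i-nR_i\to\infty$ as $n\to\infty$ for $i=1,2$. We split vectors of $\mathbb F_2^n$ into three blocks of lengths $1$, $n_1$ and $n_2$.

Identify the span of $u_0,u_1$ with $\mathbb C^2$. For binary strings $z$ and $x$, let $|z\rangle$ be the corresponding product of the vectors $u_0,u_1$, and $|\tilde x\rangle$ the corresponding product of the vectors $u_+,u_-$. An invertible matrix $L$ over $\mathbb F_2$ defines a unitary $U_L$ on $(\mathbb C^2)^{\otimes n}$ with
$$U_L|z\rangle=|Lz\rangle,\qquad U_L|\tilde x\rangle=|\widetilde{L^{-T}x}\rangle.$$
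Draw $L\in GL_n(\mathbb F_2)$, $\zeta\in\mathbb F_2^{n_1}$ and $\tau\in\mathbb F_2^{n_2}$ uniformly and independently. Define the isometry
$$V\chi=U_L\big(\chi\otimes|\zeta\rangle\otimes|\tilde\tau\rangle\big),\qquad\chi\in\mathbb C^2.$$

Suppose that the input is $|z_0\rangle$ with $z_0$ uniform, and that $\mathsf M$ is applied to every factor. We use a rule which depends on $L$ and $\zeta$ but not on $\tau$. In computing its mean error we may thus average the state over $\tau$, which replaces $|\tilde\tau\rangle$ by $|z''\rangle$ with $z''$ uniform.

The problem is now classical. The string $W=L(z_0,\zeta,z'')$ is uniform. With $Y_1,\dots,Y_n$ denoting the results, the pairs $(W_i,Y_i)$ are independent copies of $(Z,Y)$, and they are independent of $L$. The decoder knows $\zeta$, which is the middle block of $L^{-1}W$. Consider the list
$$\Lambda=\Big\{w\in\mathbb F_2^n:\ \prod_i\mathbb P(Z=w_i\,|\,Y=Y_i)\ge2^{-nR_1}\Big\}.$$
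It has at most $2^{nR_1}$ elements. By the law of large numbers, it contains $W$ with probability tending to one.

The decoder looks for $w\in\Lambda$ such that $L^{-1}w$ has middle block $\zeta$, and outputs the first coordinate of $L^{-1}w$. For $w\ne W$ the vector $L^{-1}(w-W)$ is uniform among the nonzero vectors, so its middle block vanishes with probability at most $2^{-n_1}$. The mean error is therefore at most $o(1)+2^{nR_1-n_1}$, which tends to zero.

Suppose next that the input is $|\tilde x_0\rangle$ with $x_0$ uniform, and that $\mathsf N$ is applied to every factor. Averaging over $\zeta$ replaces $|\zeta\rangle$ by $|\tilde x'\rangle$ with $x'$ uniform. The same argument then applies to $W'=L^{-T}(x_0,x',\tau)$, with the decoder knowing the last block $\tau$ of $L^TW'$.

For each $n$ we can therefore fix $(L,\zeta,\tau)$ so that the sum of the two errors tends to zero. Let $E$ be the effect on $\mathbb C^2$ of the answer $0$ in the first experiment. Then $\langle0|E|0\rangle\to1$ and $\langle1|E|1\rangle\to0$. Since $0\le E\le1$, also $|\langle0|E|1\rangle|^2\le\langle1|E|1\rangle\to0$. Thus $E\to|0\rangle\langle0|$. The second measurement converges to $\mathsf X$ in the same way. $\square$

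### 3.4. From Pauli measurements to arbitrary measurements

We now show that $(\mathsf Z,\mathsf X)$ is universal. Gate teleportation is not available here, since its corrections would require adaptive choices of basis. Instead we modify one member of a realized family at a time, while keeping the others exactly as they are.

**Lemma 4.** *Let $\mathsf E^1,\dots,\mathsf E^k$ be realized by $(\mathsf Z,\mathsf X)$. Suppose that $\mathsf E^1$ has two outcomes $a,b$ with effects $r|e\rangle\langle e|$ and $r|e'\rangle\langle e'|$, where $r>0$ and $e,e'$ are orthonormal. Put $e_\pm=(e\pm e')/\sqrt2$. Modify $\mathsf E^1$ by halving these two effects and adding two new outcomes with effects $\frac r2|e_\pm\rangle\langle e_\pm|$. Then the modified family is again realized by $(\mathsf Z,\mathsf X)$.*

*Proof.* We may assume that the decision rules are deterministic. Indeed, a randomized rule on a finite set is a finite mixture of deterministic ones, and the mixing variable can be supplied by extra qubits in a fixed state, measured with $\mathsf Z$ in every pattern.

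The first pattern and rule then define orthogonal projections $\Pi_c$ which sum to the identity and satisfy $V^*\Pi_cV=\mathsf E^1_c$. Hence
$$\Pi_aV=\sqrt r\,|\alpha\rangle\langle e|,\qquad\Pi_bV=\sqrt r\,|\beta\rangle\langle e'|$$
for unit vectors $\alpha$ and $\beta$ in the ranges of $\Pi_a$ and $\Pi_b$. Take one new qubit and two copies of the old register, and define the isometry
$$V'\chi=\frac1{\sqrt2}\big(|0\rangle\otimes V\chi\otimes\beta+|1\rangle\otimes\alpha\otimes V\chi\big).$$

For $j\ne1$, measure the new qubit with $\mathsf Z$ and both registers with the old $j$th pattern. The new qubit indicates which register holds $V\chi$. Applying the old rule to that register reproduces $\mathsf E^j$.

For $j=1$, measure the new qubit with $\mathsf X$, and apply the old first pattern and rule to each register. The result $(\pm,c,c')$ has probability equal to the squared norm of
$$\frac12\big(\delta_{c'b}\,\Pi_cV\chi\otimes\beta\ \pm\ \delta_{ca}\,\alpha\otimes\Pi_{c'}V\chi\big).$$
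This vector can be nonzero in three cases.

1. If $(c,c')=(a,b)$, it equals $\sqrt{r/2}\,\langle e_\pm,\chi\rangle\,\alpha\otimes\beta$. We report the new outcome $\pm$.
2. If $c'=b$ and $c\ne a$, we report $c$. The two signs together contribute the effect $\frac12\mathsf E^1_c$.
3. If $c=a$ and $c'\ne b$, we report $c'$. The two signs together contribute the effect $\frac12\mathsf E^1_{c'}$.

The outcome $b$ is reported only in the second case, and the outcome $a$ only in the third. Every other old outcome is reported in both. This gives the stated effects. $\square$

For an orthonormal basis $B$ of $\mathbb C^d$ and $0<\theta\le1$, let $\mathsf E(\theta,B)$ be the measurement with effects $\theta|e\rangle\langle e|$ for $e\in B$, together with a failure outcome of effect $(1-\theta)\mathbf 1$. Let $B'$ be obtained from $B$ by replacing two of its vectors $e,e'$ by $e_+,e_-$.

Suppose that $\mathsf E(\theta,B)$ is a member of a realized family. Apply Lemma 4 to it $t$ times, always with the outcomes $e$ and $e'$, and merge the new outcomes of equal sign. They have total effects $(1-2^{-t})\theta|e_\pm\rangle\langle e_\pm|$. Now declare failure at the outcomes $e$ and $e'$, and also with probability $2^{-t}$ at each of the other $d-2$ old basis outcomes. This shows that the replacement
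$$\mathsf E(\theta,B)\ \longrightarrow\ \mathsf E\big((1-2^{-t})\theta,B'\big) \tag{8}$$
can be made in any one member of a realized family without changing the others.

**Proposition 2.** *The pair $(\mathsf Z,\mathsf X)$ is universal. Consequently, every pair $(\mathsf M,\mathsf N)$ which satisfies (3) for some orthonormal $u_0,u_1$ is universal.*

*Proof.* Let $B_0$ be the standard basis of $\mathbb C^d$. The family consisting of $k$ copies of $\mathsf E(1,B_0)$ is realized: map $B_0$ to distinct computational basis vectors and always measure $\mathsf Z$.

Multiplying basis vectors by phases does not change $\mathsf E(\theta,B)$. Every unitary matrix is a finite product of unitaries acting on two coordinates. By the Euler decomposition, each of these has the form $D_1HD_2HD_3$, with $D_i$ diagonal and $H$ the $2\times2$ Hadamard matrix.

Thus, for any bases $B_1,\dots,B_k$, a finite number of steps (8) produces a realized family $\mathsf E(\theta_j,B_j)$, $j=1,\dots,k$. The number of steps does not depend on $t$, so all $\theta_j$ tend to one as $t\to\infty$. Reporting an arbitrary outcome in case of failure, we approximate the $k$ basis measurements.

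By Naimark's theorem, general measurements $\mathsf E^1,\dots,\mathsf E^k$ can be obtained by an isometric embedding into some $\mathbb C^D$, followed by a basis measurement and a merging of outcomes. We can use the same $D$ for all $j$. Since two embeddings differ by a unitary of $\mathbb C^D$, we can also use the same embedding. This proves the first assertion.

For the second, take a family realized by $(\mathsf Z,\mathsf X)$ with an isometry $V_0$ into $m$ qubits. Let $V$ be the isometry of Lemma 3, and use $V^{\otimes m}V_0$. Replace each $\mathsf Z$ or $\mathsf X$ in a pattern by its approximation from Lemma 3 on the corresponding block. The resulting family is realized by $(\mathsf M,\mathsf N)$. Its effects are fixed multilinear expressions in the effects on the $m$ qubits, so they converge to those of the given family. $\square$

### 3.5. Bell correlations

We can now state the main result.

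**Theorem 1.** *The pair of homodyne measurements of efficiency $\eta$ at the phases $0$ and $\pi/2$ is universal if and only if $\eta>1/2$. In every Bell scenario with finitely many parties, settings and outcomes,*
$$\mathcal C_{\rm hom}(\eta)=\begin{cases}\mathcal L,&0<\eta\le1/2,\\ \mathcal C,&1/2<\eta\le1.\end{cases}$$

*Proof.* The case $\eta\le1/2$ was treated in Subsection 2.2. For $\eta>1/2$, universality follows from (1) and Propositions 1 and 2.

Now consider a correlation produced by local measurements on a finite dimensional state $\rho$. Approximate the measurements of the $i$th party by a realized family with isometry $V_i$, and let the source send $(\otimes_iV_i)\rho(\otimes_iV_i)^*$. The resulting homodyne correlation converges to the given one. Hence $\mathcal C\subset\mathcal C_{\rm hom}(\eta)$. $\square$

Recall that the CHSH expression has local bound $2$ and quantum bound $2\sqrt2$ (Clauser et al., 1969; Tsirelson, 1980).

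**Corollary 1.** *Let $\eta>1/2$ and $\varepsilon>0$. There are $m$ and a state of finite energy on $m+m$ modes for which the CHSH value exceeds $2\sqrt2-\varepsilon$, where each party measures all its modes in position or all its modes in momentum, with efficiency $\eta$. For Bell tests with one mode per party and an unrestricted number of parties, the critical efficiency is also $1/2$.*

*Proof.* The value $2\sqrt2$ is attained when both parties measure $\mathsf Z$ or $\mathsf X$ on a suitable maximally entangled state of two qubits. Encode both qubits by Proposition 1 and Lemma 3. The wave function of the encoded state is smooth and compactly supported, so its energy is finite.

For the last assertion, give each of the $2m$ modes to a different observer, who chooses between the two phases. A local model for their results would yield a local model for the two groups of $m$ observers, contradicting the CHSH violation. The converse is (2). $\square$

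The jump in Theorem 1 is possible only because the number of modes is unbounded. Suppose that one party has $m$ modes and that $0<v<1/2$. By Pinsker's inequality, raising her noise variance to $1/2$ changes each outcome distribution by at most $\frac12\{m(2v-1-\log2v)\}^{1/2}$ in total variation. After this change the correlation is local, so the original CHSH value is at most
$$2+4\{m(2v-1-\log2v)\}^{1/2}.$$
A violation of fixed size therefore needs at least a constant times $(\eta-1/2)^{-2}$ modes as $\eta\downarrow1/2$.

## 4. Other noisy measurements

The two quadratures need not carry the same noise. The unitary dilation $(\mathbf Q,\mathbf P)\mapsto(\lambda\mathbf Q,\mathbf P/\lambda)$, followed by a rescaling of the outcomes, turns $(\mathsf Q_{v_1},\mathsf P_{v_2})$ into $(\mathsf Q_v,\mathsf P_v)$ with $v=\sqrt{v_1v_2}$. If one of the variances vanishes, we first add a little noise. Proposition 1 thus shows that $(\mathsf Q_{v_1},\mathsf P_{v_2})$ satisfies (3), and is universal, whenever
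$$v_1v_2<1/4. \tag{9}$$
Otherwise the pair is jointly measurable (Arthurs and Kelly, 1965). For example, a detector of efficiency $\eta$ whose lost light is replaced by thermal light of mean photon number $\bar n$ has $v=(1-\eta)(2\bar n+1)/(2\eta)$. Its critical efficiency is therefore $(2\bar n+1)/(2\bar n+2)$.

Gaussian measurements also arise as limits of sums of independent measurements. This is the quantum central limit theorem; see Guţă and Kahn (2006) for its use in statistics and Ahmed et al. (2026) for its use in channel coding. It allows us to transfer (9) to finite dimensional systems.

Let $\mathsf M,\mathsf N$ be measurements with finitely many real outcomes on a finite dimensional space $\mathcal H$, and let $\omega$ be a unit vector. Shift the outcomes so that both measurements have mean zero in the state $\omega$. Define vectors orthogonal to $\omega$ by
$$f=\sum_yy\,\mathsf M_y\omega,\qquad g=\sum_yy\,\mathsf N_y\omega,$$
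and the non-negative excess variances
$$v_{\mathsf M}=\sum_yy^2\langle\omega,\mathsf M_y\omega\rangle-\|f\|^2,\qquad v_{\mathsf N}=\sum_yy^2\langle\omega,\mathsf N_y\omega\rangle-\|g\|^2.$$

**Theorem 2.** *If $v_{\mathsf M}v_{\mathsf N}<(\mathrm{Im}\langle f,g\rangle)^2$, then the pair $(\mathsf M,\mathsf N)$ is universal.*

*Proof.* Rescale the outcomes of $\mathsf N$ so that $\mathrm{Im}\langle f,g\rangle=1/2$. The hypothesis becomes $v_{\mathsf M}v_{\mathsf N}<1/4$.

Let $\Gamma$ be the symmetric Fock space over $\omega^\perp$, with exponential vectors $e(w)$ and field operators $\Phi(f)=a(f)+a^*(f)$. The exponential vectors are linearly independent and span a dense subspace $\Gamma_0$. They satisfy
$$\langle e(w),e^{it\Phi(f)}e(w')\rangle=\exp\Big(\langle w,w'\rangle+it\langle w,f\rangle+it\langle f,w'\rangle-\tfrac12t^2\|f\|^2\Big). \tag{10}$$
The fields $\Phi(f)$ and $\Phi(g)$ obey the Weyl form of $[\Phi(f),\Phi(g)]=i$. By the Stone–von Neumann theorem we may write $\Gamma=L^2(\mathbb R)\otimes\mathcal K$, with $\Phi(f)=\mathbf Q\otimes\mathbf 1$ and $\Phi(g)=\mathbf P\otimes\mathbf 1$.

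By (9) there are orthonormal $u_0,u_1\in\Gamma$ for which the measurements $\mathsf Q_{v_{\mathsf M}}$ and $\mathsf P_{v_{\mathsf N}}$ on the first factor satisfy (3), that is,
$$I(Z;Y)+I(X;Y')>\log2. \tag{11}$$
Mutual information is lower semicontinuous under weak convergence of the joint law (Posner, 1975). We may therefore take $u_0,u_1\in\Gamma_0$.

Define linear maps $J_n:\Gamma_0\to\mathcal H^{\otimes n}$ by $J_ne(w)=(\omega+w/\sqrt n)^{\otimes n}$, and put $\widehat{\mathsf M}(t)=\sum_ye^{ity}\mathsf M_y$. Taylor expansion gives
$$\Big\langle\omega+\frac w{\sqrt n},\,\widehat{\mathsf M}\Big(\frac t{\sqrt n}\Big)\Big(\omega+\frac{w'}{\sqrt n}\Big)\Big\rangle
=1+\frac1n\Big(\langle w,w'\rangle+it\langle w,f\rangle+it\langle f,w'\rangle-\frac{t^2}2(\|f\|^2+v_{\mathsf M})\Big)+O(n^{-3/2}).$$
Taking $n$th powers and comparing with (10), we obtain for all $u,u'\in\Gamma_0$
$$\big\langle J_nu,\widehat{\mathsf M}(t/\sqrt n)^{\otimes n}J_nu'\big\rangle\longrightarrow e^{-v_{\mathsf M}t^2/2}\,\langle u,e^{it\Phi(f)}u'\rangle. \tag{12}$$
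The same holds for $\mathsf N$ and $g$. The case $t=0$ shows that $J_nu_0$ and $J_nu_1$ are asymptotically orthonormal. Let $u_0^n,u_1^n$ be their Gram–Schmidt orthonormalization.

Let $\mathsf M^{(n)}$ be the measurement on $\mathcal H^{\otimes n}$ which applies $\mathsf M$ to every factor and reports the sum of the results divided by $\sqrt n$. Define $\mathsf N^{(n)}$ in the same way. By (12) and Lévy's continuity theorem, their outcome laws in the states $u_0^n,u_1^n,u_\pm^n$ converge weakly to the corresponding laws in (11).

By lower semicontinuity, $(\mathsf M^{(n)},\mathsf N^{(n)})$ satisfies (11) for large $n$, so it is universal by Proposition 2. Every family realized by this pair is also realized by $(\mathsf M,\mathsf N)$. $\square$

An unbiased qubit measurement has outcomes $\pm1$ and effects $(\mathbf 1\pm\mathbf a\cdot\boldsymbol\sigma)/2$, with $|\mathbf a|\le1$. By Busch (1986), two such measurements are jointly measurable if and only if $|\mathbf a+\mathbf b|+|\mathbf a-\mathbf b|\le2$. Squaring twice shows that this is equivalent to
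$$|\mathbf a|^2+|\mathbf b|^2\le1+(\mathbf a\cdot\mathbf b)^2. \tag{13}$$

**Corollary 2.** *A pair of unbiased qubit measurements is either jointly measurable or universal. In particular, the measurements $\mathsf Z$ and $\mathsf X$, with results flipped with probability $q\le1/2$, form a universal pair if and only if $q<(1-1/\sqrt2)/2$.*

*Proof.* If (13) fails, then $\mathbf a\times\mathbf b\ne0$. Let $\omega$ have its Bloch vector in this direction. Then both means vanish, and
$$v_{\mathsf M}=1-|\mathbf a|^2,\qquad v_{\mathsf N}=1-|\mathbf b|^2,\qquad\mathrm{Im}\langle f,g\rangle=|\mathbf a\times\mathbf b|.$$
Since $|\mathbf a\times\mathbf b|^2=|\mathbf a|^2|\mathbf b|^2-(\mathbf a\cdot\mathbf b)^2$, the hypothesis of Theorem 2 is exactly the negation of (13). The last assertion is the case $\mathbf a\perp\mathbf b$ with $|\mathbf a|=|\mathbf b|=1-2q$. $\square$

It was known that such an incompatible pair yields some CHSH violation when the other party has ideal measurements (Wolf et al., 2009), and some violation among sufficiently many parties (Plávala et al., 2025). Corollary 2 shows that two parties who have only copies of the noisy pair can approximate every quantum correlation in $\mathcal C$.

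## 5. Concluding remarks

We have determined the correlations that lossy homodyne detection can produce when the source is unrestricted. They are local up to efficiency $1/2$, and dense in the quantum set above it. Several questions remain.

* *Number of modes and energy.* Lemma 2 gives no bound on $K$, and hence none on the block length in Lemma 3. A quantitative form of Lemma 1 should give an upper bound, to be compared with the lower bound of order $(\eta-1/2)^{-2}$ in Subsection 3.5.

* *One mode for each of two parties.* Our argument does not determine the critical efficiency in this case. The estimate in Subsection 3.5 shows only that any violation must tend to zero as $\eta\downarrow1/2$.

* *Feasible sources.* It would be useful to know how close to $1/2$ one can come with Gaussian states and a bounded number of photon subtractions.

* *General pairs of measurements.* Condition (3), applied to measurements built from several copies of $\mathsf M$ and $\mathsf N$, suffices for universality, and Theorem 2 gives a test on a single copy. We do not know whether every pair which is not jointly measurable is universal.

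## References

Ahmed, R. G., Bhalerao, S., Lee, S., Leditzky, F., Leung, D., Schaeffer, L. and Smith, G. (2026). Quantum capacity of qubit channels in Gaussian-land. arXiv:2612.35474.

Arthurs, E. and Kelly, J. L. (1965). On the simultaneous measurement of a pair of conjugate observables. *Bell Syst. Tech. J.* 44, 725–729.

Bell, J. S. (1986). EPR correlations and EPW distributions. *Ann. N.Y. Acad. Sci.* 480, 263–266.

Busch, P. (1986). Unsharp reality and joint measurements for spin observables. *Phys. Rev. D* 33, 2253–2261.

Calderbank, A. R. and Shor, P. W. (1996). Good quantum error-correcting codes exist. *Phys. Rev. A* 54, 1098–1105.

Cavalcanti, E. G., Foster, C. J., Reid, M. D. and Drummond, P. D. (2007). Bell inequalities for continuous-variable correlations. *Phys. Rev. Lett.* 99, 210405.

Clauser, J. F., Horne, M. A., Shimony, A. and Holt, R. A. (1969). Proposed experiment to test local hidden-variable theories. *Phys. Rev. Lett.* 23, 880–884.

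García-Patrón, R., Fiurášek, J., Cerf, N. J., Wenger, J., Tualle-Brouri, R. and Grangier, P. (2004). Proposal for a loophole-free Bell test using homodyne detection. *Phys. Rev. Lett.* 93, 130409.

Garnett, J. B. (1981). *Bounded Analytic Functions*. Academic Press.

Gilchrist, A., Deuar, P. and Reid, M. D. (1998). Contradiction of quantum mechanics with local hidden variables for quadrature phase amplitude measurements. *Phys. Rev. Lett.* 80, 3169–3172.

Gottesman, D., Kitaev, A. and Preskill, J. (2001). Encoding a qubit in an oscillator. *Phys. Rev. A* 64, 012310.

Guţă, M. and Kahn, J. (2006). Local asymptotic normality for qubit states. *Phys. Rev. A* 73, 052108.

Hardy, G. H. (1933). A theorem concerning Fourier transforms. *J. London Math. Soc.* 8, 227–231.

Harrington, J. and Preskill, J. (2001). Achievable rates for the Gaussian quantum channel. *Phys. Rev. A* 64, 062301.

He, Q. Y., Cavalcanti, E. G., Reid, M. D. and Drummond, P. D. (2009). Testing for multipartite quantum nonlocality using functional Bell inequalities. *Phys. Rev. Lett.* 103, 180402.

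Heinosaari, T., Kiukas, J. and Schultz, J. (2015). Breaking Gaussian incompatibility on continuous variable quantum systems. *J. Math. Phys.* 56, 082202.

Holevo, A. S. and Werner, R. F. (2001). Evaluating capacities of bosonic Gaussian channels. *Phys. Rev. A* 63, 032312.

Leonhardt, U. (1997). *Measuring the Quantum State of Light*. Cambridge University Press.

Lopetegui-González, C. E., Massé, G., Oudot, E., Meyer, U. I., Centrone, F., Grosshans, F., Emeriau, P.-E., Chabaud, U. and Walschaers, M. (2026). A unified framework for data-driven Bell inequalities. arXiv:2601.07686.

Mele, F. A., Catalano, G., Fanizza, M., Giovannetti, V. and Lami, L. (2026). Bosonic quantum communication beyond the thermal threshold. arXiv:2607.27449.

Nazarov, F. L. (1993). Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type. *Algebra i Analiz* 5(4), 3–66.

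Nha, H. and Carmichael, H. J. (2004). Proposed test of quantum nonlocality for continuous variables. *Phys. Rev. Lett.* 93, 020401.

Oudot, E., Massé, G., Valcarce, X. and Acín, A. (2024). Realistic Bell tests with homodyne measurements. arXiv:2402.01530.

Plávala, M., Gühne, O. and Quintino, M. T. (2025). All incompatible measurements on qubit lead to multiparticle Bell nonlocality. *Phys. Rev. Lett.* 134, 200201.

Posner, E. C. (1975). Random coding strategies for minimum entropy. *IEEE Trans. Inform. Theory* 21, 388–391.

Rahimi-Keshari, S., Mehboudi, M., De Santis, D., Cavalcanti, D. and Acín, A. (2021). Verification of joint measurability using phase-space quasiprobability distributions. *Phys. Rev. A* 104, 042212.

Renes, J. M. and Boileau, J.-C. (2008). Physical underpinnings of privacy. *Phys. Rev. A* 78, 032335.

Shor, P. W. and Preskill, J. (2000). Simple proof of security of the BB84 quantum key distribution protocol. *Phys. Rev. Lett.* 85, 441–444.

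Steane, A. M. (1996). Multiple-particle interference and quantum error correction. *Proc. R. Soc. Lond. A* 452, 2551–2577.

Tsirelson, B. S. (1980). Quantum generalizations of Bell's inequality. *Lett. Math. Phys.* 4, 93–100.

Wenger, J., Hafezi, M., Grosshans, F., Tualle-Brouri, R. and Grangier, P. (2003). Maximal violation of Bell inequalities using continuous-variable measurements. *Phys. Rev. A* 67, 012105.

Wolf, M. M., Pérez-García, D. and Fernández, C. (2009). Measurements incompatible in quantum theory cannot be measured jointly in any other no-signaling theory. *Phys. Rev. Lett.* 103, 230402.

Yang, X., Zamora, S., Chaves, R., Andersen, U. L., Brask, J. B. and de Oliveira Junior, A. (2026). Robust Bell nonlocality from Gottesman-Kitaev-Preskill states. arXiv:2601.16189.
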